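\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\G}{\mathbb G}\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}\newcommand{\OO}{\mathbb O}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title{Models of varieties over DVRs}
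\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Dokchitser's construction of regular models and integral differentials from $\Delta_v$-regular plane curves to any dimension and codimension, with no extension of the ground field. When the residue field is perfect, we show that the regularity condition can be met by \emph{every} curve in three variables, which is optimal. It can be met by every $d$-dimensional variety with a projective normal crossings model in $O(d)$ variables.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field with a discrete valuation $v$, uniformiser $\pi$ and residue field $k$. For a plane curve $f(x,y)=0$ over $K$ that is \emph{$\Delta_v$-regular}, Dokchitser \cite[Thm.~1.1]{Dok} reads off a regular normal crossings model and its integral differentials from the Newton polytope of $f$, even when the reduction is wild. He suggests that the method should reach higher dimensions and arbitrary curves \cite[\S1.5]{Dok}. We extend it in both directions, and obtain
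\begin{itemize}
\item[---] the model, for `$v$-regular' subvarieties of tori of any dimension;
\item[---] the differentials, for hypersurfaces and complete intersections;
\item[---] $v$-regular equations, in boundedly many variables, for every curve and every variety with a projective normal crossings model, when $k$ is perfect.
\end{itemize}

\subsection{Regular model}
We treat $\pi$ as an extra variable, so a \emph{monomial} is $x^i\pi^a$ with exponent $(i,a)\in\Z^n\times\Z$. Let $\HH=\R^n\times\R_{\ge0}$. For $w\in\Q^n$ with common denominator $\delta_w$, put $\rho_w=\delta_w(w,1)$. For $0\ne g=\sum a_ix^i\in K[x_1^{\pm1},\dots,x_n^{\pm1}]$ and $\rho\in\HH$, let
$$
h_g(\rho)=\min_i\langle(i,v(a_i)),\rho\rangle,\qquad
\ini_wg=\sum \overline{a_i\pi^{-v(a_i)}}\;x^it^{v(a_i)}\in k[x^{\pm1},t^{\pm1}],
$$
where the sum is over the terms attaining $h_g(\rho_w)$.

Let $U\subset\G_{m,K}^n$ be a closed subscheme of pure dimension $d\ge1$, with ideal $\fa$. The ideal $\ini_w\fa=(\ini_wg: g\in\fa)$ is homogeneous for the grading by $\rho_w$. It therefore defines $U_w\times\G_m$, for a subscheme $U_w$ of the torus $\OO_w=\Spec k[\rho_w^\perp]$. We call $U$ \emph{$v$-regular} if all $U_w$ are smooth over $k$.

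An \emph{initial basis} is a finite set $G\subset\fa$ whose initial forms generate every $\ini_w\fa$; one always exists (Lemma \ref{basis}). Given $G$, a fan $\Sigma$ in $\HH$ is \emph{adapted} if it is unimodular, the $h_g$ $(g\in G)$ are linear on its cones, and its support contains $\rho_w$ whenever $U_w\ne\emptyset$. Write $\cX_\Sigma$ for the closure of $U$ in the toric scheme $T_\Sigma/O_K$.

\begin{theorem}[\S\ref{sModel}]\label{A}
Let $U$ be $v$-regular. Adapted fans exist. For each of them, $\cX_\Sigma$ is regular, flat and proper over $O_K$, and $\cX_\Sigma\setminus U$ is a strict normal crossings divisor. Moreover:
\begin{enumerate}
\item The special fibre is $\sum\delta_w\bar U_w$, summed over the rays $\rho_w$ of $\Sigma$, where $\bar U_w$ is a smooth compactification of $U_w$ (possibly empty or disconnected).
\item Distinct $\bar U_{w_1},\dots,\bar U_{w_r}$ can meet only if their rays span a cone $\sigma\in\Sigma$. The open stratum $Z_\sigma$ of the intersection satisfies $Z_\sigma\times\G_m^{r-1}\cong U_w$ for all $\rho_w$ in the relative interior of $\sigma$.
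\end{enumerate}
\end{theorem}

We call a system $f_1=\dots=f_c=0$ with $c<n$ \emph{$\Delta_v$-regular} if, for every $w$, the $\ini_wf_i$ define a smooth subscheme of pure codimension $c$ in $\G_{m,k}^{n+1}$. This is a finite list of conditions. It implies that the system defines a $v$-regular scheme, with initial basis $f_1,\dots,f_c$ (Lemma \ref{ci}). The case $n=2$, $c=1$ is that of \cite{Dok}; see Remark \ref{outer}.

\subsection{Differentials}
Let $\Delta\subset\R^n$ be the Newton polytope of $f=\sum a_ix^i$. Let $v_f:\Delta\to\R$ be the function whose graph is the lower convex hull of the points $(i,v(a_i))$, and put
$$
\Lambda(f)=\bigoplus_{P\in\,\mathrm{interior}(\Delta)\cap\Z^n}O_K\,\pi^{\lfloor v_f(P)\rfloor}x^P,\qquad
\dlog x=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}.
$$

\begin{theorem}[\S\ref{sDiff}]\label{B}
Let $f_1=\dots=f_c=0$ be $\Delta_v$-regular, with all Newton polytopes of dimension $n$, and let $f=f_1\cdots f_c$. Then $g\mapsto\Res(g\dlog x/f)$ induces an isomorphism
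$$
\Lambda(f)\Big/\sum\nolimits_if_i\,\Lambda(f/f_i)\;\cong\;H^0(\cX_\Sigma,\omega_{\cX_\Sigma/O_K}).
$$
For a hypersurface the left side is $\Lambda(f)$, so the interior lattice points give a basis.
\end{theorem}

\subsection{Arbitrary varieties}
Our main result says that $v$-regularity is a matter of choosing coordinates, and that few coordinates are needed.

\begin{theorem}[\S\S\ref{sEq}--\ref{sLower}]\label{C}
Suppose $k$ is perfect. Let $X/K$ be a smooth projective variety of dimension $d\ge1$ with a projective snc model; every curve has one. Then a dense open $U\subset X$ has a $v$-regular closed embedding in $\G_m^n$, with
$$
n=\begin{cases}
3&\text{if $d=1$,}\\
5&\text{if $d=2$ and $k$ is infinite,}\\
4d-1&\text{if $d\ge3$ and $k$ is infinite,}\\
8d+1&\text{otherwise.}
\end{cases}
$$
Moreover, the closure of $U$ in $T_\Sigma$ is an snc model of $X$ for some unimodular fan $\Sigma$.

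The value $3$ is optimal for every $K$. If $\operatorname{char}k>0$, then for every $d$ some $X$ requires $n\ge2d+1$; in particular the value $5$ is then optimal.
\end{theorem}

The formula for the differentials also holds in general, for a suitable equation.

\begin{theorem}[\S\ref{sDiff}]\label{D}
Suppose $O_K$ is excellent. Let $\cX$ be a regular model of a smooth projective variety $X$, birational to the hypersurface $U:f=0$ in $\G_m^{d+1}$. Then
$$
H^0(\cX,\omega_{\cX/O_K})\;\subseteq\;H^0(X,\Omega^d_X)\,\cap\,\Lambda(f)\Res(\dlog x/f).
$$
Equality holds if the valuation of each component of $\cX_k$ is that of a generically reduced component of some $U_w$. If $k$ is perfect, $X$ always has such an equation.
\end{theorem}

\subsection{Remarks}
(a) The slice $t=1$ of $U_w\times\G_m$ is the usual initial degeneration. Its smoothness for all $w$ is the \emph{sch\"on} condition of Tevelev \cite{Tev}, from which Luxton--Qu \cite{LQ} and Helm--Katz \cite{HK} obtain models after extending $K$. That condition is too strong for wild reduction: $y^2=x^3+\pi$ is always $v$-regular, but not sch\"on in residue characteristic 2 or 3. Once the definition is adjusted as in \cite{Dok}, Theorems \ref{A} and \ref{B} follow by the toric methods of \cite{KKMS} and Khovanskii \cite{Kho}.

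(b) The closest precursor of Theorem \ref{C} is the theorem of Luxton and Qu \cite{LQ} that, in residue characteristic 0 and over an algebraically closed field, every variety contains a sch\"on open set. Their $n$ depends on the variety. Over algebraically closed fields, Baker--Rabinoff \cite{BR} tropicalise a skeleton of any curve faithfully in $\R^3$, and Gunn--Jell \cite{GJ} construct fully faithful tropicalisations of Mumford curves in dimension 3. Over $K$ itself one must also handle multiple components and finite residue fields.

(c) In other directions, Muselli extends the construction of \cite{Dok} to a class of hyperelliptic curves \cite{Mu1} and its analogue over a field to all curves \cite{Mu2}. Kaya--Maex--Waeterschoot \cite{KMW} refine the description of the differentials of $\Delta_v$-regular curves.

(d) The proof of Theorem \ref{C} starts from an snc model, so it does not reprove that one exists. We do not determine the least $n$ when $d\ge3$, or when $d=2$ and $k$ is finite or of characteristic 0.

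\subsection{Notation}
Varieties are geometrically integral of positive dimension, and models are flat and proper over the valuation ring $O_K$. An \emph{snc model} is a regular model $\cX$ whose reduced special fibre $\cX_0$ is a strict normal crossings (snc) divisor. A divisor is \emph{horizontal} if it is flat over $O_K$. A fan is \emph{unimodular} if each cone is spanned by part of a basis of $\Z^{n+1}$, and \emph{full} if its support is $\HH$. A cone is \emph{vertical} if it is not contained in $\R^n\times\{0\}$. We take $\sigma^\perp$ in $\Z^{n+1}$, and write $e_j$ for the standard basis vectors.

\section{Setup}\label{sSetup}

Let $\Sigma$ be a unimodular fan in $\HH$, and $W_\Sigma$ its toric scheme over $\Z$. The last coordinate $t$ makes $W_\Sigma$ flat over $\Z[t]$, and $T_\Sigma$ is its base change along $\Z[t]\to O_K$, $t\mapsto\pi$; see \cite[\S IV.3]{KKMS}. It is flat and separated, contains $\G_{m,K}^n$, and is proper if $\Sigma$ is full. Its special fibre is the union of the tori $\OO_\sigma=\Spec k[\sigma^\perp]$ for vertical $\sigma$.

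Let $\sigma$ be vertical, with primitive generators $\rho_1,\dots,\rho_r$ whose last coordinates are $m_1,\dots,m_r$. Choose monomials $z_j$ dual to the $\rho_j$, and monomials $u$ forming a basis of $\sigma^\perp$. The chart of $\sigma$ is
\begin{equation}\label{chart}
T_\sigma=\Spec O_K[u^{\pm1},z_1,\dots,z_r]/(\pi-u^\alpha z_1^{m_1}\cdots z_r^{m_r}).
\end{equation}
The $z_j$ cut out $\OO_\sigma$, which is regular of codimension $r$, so $T_\sigma$ is regular along it. For the ray of $\rho_w$, the ring is $\{g:h_g(\rho_w)\ge0\}$. Hence the closure of $U$ in $T_{\rho_w}$ meets $\OO_w$ in the scheme $U_w$.

The first lemma is a variant of a standard fact; cf.\ \cite[\S\S2.4--2.5]{MS}.

\begin{lemma}\label{basis}
Every ideal $\fa\subset K[x^{\pm1}]$ has an initial basis.
\end{lemma}
\begin{proof}
It suffices to treat the homogenisation $\mathfrak b\subset K[x_0,\dots,x_n]$, giving $x_0$ weight 0. In each degree $e$, a non-zero Pl\"ucker coordinate $p_B$ of $\mathfrak b_e$ determines a basis $g_b=x^b+\sum_{i\notin B}c_{b,i}x^i$, $b\in B$. Choose $B$ minimising $v(p_B)+\sum_{b\in B}\langle b,w\rangle$. By Cramer's rule $x^b$ occurs in $\ini_wg_b$, so these initial forms are a $k[t^{\pm1}]$-basis of $(\ini_w\mathfrak b)_e$.

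Thus all the ideals $\ini_w\mathfrak b\otimes k(t)$ have the same Hilbert function. Only finitely many monomial ideals have that function \cite{Mac}, so all are generated in degrees $\le e_0$, independent of $w$. The same holds for $\ini_w\mathfrak b$, because graded $k[t^{\pm1}]$-modules are free. Take the $g_b$ for all $B$ and all $e\le e_0$.
\end{proof}

\begin{lemma}\label{ci}
A $\Delta_v$-regular system defines a $v$-regular scheme $U$ of dimension $n-c$, and its equations are an initial basis.
\end{lemma}
\begin{proof}
Fix $w$, and multiply the $f_i$ by monomials so that $h_{f_i}(\rho_w)=0$. At a common zero on $\OO_w$, the functions $f_1,\dots,f_c,z_1$ are part of a regular system of parameters of $T_{\rho_w}$. So there $V(f_1,\dots,f_c)$ is flat of relative dimension $n-c$, and equals the closure of $U$. Hence the $\ini_wf_i$ define $U_w$. Every closed point of $U$ specialises into some $\OO_w$, which gives the dimension.
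\end{proof}

\section{Construction of the model}\label{sModel}

We prove Theorem \ref{A}.

\subsection{Fans}\label{fans}
Let $\Sigma$ be unimodular, with all $h_g$ $(g\in G)$ linear on its cones; for instance $\Sigma=\{0\}$. Complete it to a fan in $\R^{n+1}$ \cite{EI}. Intersect the cones with the domains of linearity of $\sum_gh_g$ in $\HH$, and then resolve without subdividing unimodular cones \cite[Thm.~11.1.9]{CLS}. This gives a full adapted fan containing $\Sigma$. Until \S\ref{proper}, assume $\Sigma$ is full.

\subsection{Strata}
Let $\sigma$ be a vertical cone of dimension $r$, and $\rho_w$ a vector in its relative interior. As $h_g$ is linear on $\sigma$, one monomial of $g$ attains the minimum on all of $\sigma$. Dividing $g$ by it gives a regular function $g_\sigma$ on $T_\sigma$, whose restriction to $\OO_\sigma$ is $\ini_wg$ up to a monomial. Let $Z_\sigma\subset\OO_\sigma$ be cut out by these restrictions, for $g\in G$. Then $U_w$ is the preimage of $Z_\sigma$ under $\OO_w\to\OO_\sigma$, so
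$$U_w\cong Z_\sigma\times\G_m^{r-1}.$$
By flatness of the closure of $U$, the scheme $U_w$ has pure dimension $d$. So $Z_\sigma$ is smooth of pure codimension $c=n-d$ in $\OO_\sigma$.

Clearly $\cX_\Sigma\cap\OO_\sigma\subset Z_\sigma$. The two agree as sets, since $T_{\rho_w}\to T_\sigma$ maps the closure of $U$ into $\cX_\Sigma$, and $U_w$ onto $Z_\sigma$.

\subsection{Regularity}\label{reg}
Let $P\in Z_\sigma$ be a closed point. Choose $g_1,\dots,g_c\in G$ whose restrictions generate the ideal of $Z_\sigma$ at $P$. Then $g_{1,\sigma},\dots,g_{c,\sigma},z_1,\dots,z_r$ are part of a regular system of parameters of $\cO_{T_\sigma,P}$. The quotient by the $g_{i,\sigma}$ is a regular local ring of dimension $d+1$, hence a domain. It surjects onto $\cO_{\cX_\Sigma,P}$, which has the same dimension, so the two are equal.

Thus $\cX_\Sigma$ is regular at $P$, the $z_j$ define an snc divisor on it, and $\cX_\Sigma\cap\OO_\sigma=Z_\sigma$ as schemes. The divisors $z_j=0$ with $m_j>0$ are smooth over $k$ at $P$ by the Jacobian criterion, and have multiplicity $m_j$ by \eqref{chart}.

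\subsection{Properness}\label{proper}
As $\Sigma$ is full, $\cX_\Sigma$ is proper. Every point therefore specialises to some $P$ as above, and the theorem follows for $\Sigma$. Now let $\Sigma'\subset\Sigma$ be an adapted subfan. It contains every vertical cone with $Z_\sigma\ne\emptyset$. So the open set $T_{\Sigma'}$ contains the special fibre of $\cX_\Sigma$, hence all of $\cX_\Sigma$, and $\cX_{\Sigma'}=\cX_\Sigma$. By \S\ref{fans} this covers every adapted fan.\qed

\begin{remark}\label{outer}
For a plane curve, the fan of \cite[\S4]{Dok} is adapted, and the $U_w$ for its rays are the schemes $X_F$ and $X_L\times\G_m$ of that paper. For any hypersurface, if only an snc \emph{special fibre} is wanted, \S\ref{reg} just needs $f_\sigma=0$ to be transversal to the intersection of the divisors $z_j=0$ with $m_j>0$. This accounts for the weaker condition that \cite{Dok} allows at some outer edges.
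\end{remark}

\section{Differentials}\label{sDiff}

Let $\Sigma$ be full and unimodular, and $\omega=\omega_{T_\Sigma/O_K}$. If $h_g$ is linear on the cones of $\Sigma$, let $\cL_g$ be the line bundle generated on $T_\sigma$ by a monomial of $g$ that is minimal on $\sigma$. Then $g$ is a global section of $\cL_g$.

\begin{lemma}\label{van}
Let $\Delta$ be the Newton polytope of $g$. Then $H^q(T_\Sigma,\omega\otimes\cL_g)=0$ for $q\ne n-\dim\Delta$, and $H^0(T_\Sigma,\omega\otimes\cL_g)=\Lambda(g)\dlog x$.
\end{lemma}
\begin{proof}
First work on $W_\Sigma$ over $\Z[t]$, where cohomology is graded by $m\in\Z^{n+1}$. Put $m'=m+e_{n+1}$. The form $\dlog x\wedge dt/t$ has simple poles along the toric boundary. So the monomial of exponent $m$, times $\dlog x$, fails to be a section along the divisor of a ray $\rho$ exactly when $\langle m',\rho\rangle\le h_g(\rho)$. The degree $m$ part of $H^q$ is $\tilde H^{q-1}(V,\Z)$, where $V$ is the simplicial complex spanned in $\Sigma$ by these rays (\cite[Thm.~9.1.3]{CLS}; the \v Cech computation is valid over $\Z$).

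As $h_g$ is linear on cones, $V$ is a deformation retract of $C\setminus\{0\}$, where
$$C=\{\rho\in\HH:\langle m',\rho\rangle\le h_g(\rho)\}.$$
This is the cone dual to $\Pi-m'$, where $\Pi$ is the region on and above the graph of $v_g$. If $m'$ is in the relative interior of $\Pi$, then $C$ is a fixed linear space of dimension $n-\dim\Delta$. Otherwise $C$ is convex and not a linear space, so $C\setminus\{0\}$ is contractible.

The cohomology is therefore concentrated in degree $n-\dim\Delta$. It is free over $\Z[t]$, with generators in degrees $(P,\lfloor v_g(P)\rfloor)$ for $P$ in the relative interior of $\Delta$, because $a+1>v_g(P)$ means $a\ge\lfloor v_g(P)\rfloor$. The \v Cech complex is flat with flat cohomology, so its cohomology commutes with $\Z[t]\to O_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume $\Sigma$ is full. By \S\ref{reg}, $\cX_\Sigma$ is the zero scheme of the regular sequence of sections $f_i$ of $\cL_{f_i}$. By adjunction, the Koszul complex gives a resolution
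$$
0\to\omega\to\bigoplus_i\omega\otimes\cL_{f_i}\to\dots\to\bigoplus_i\omega\otimes\cL_{f/f_i}\to\omega\otimes\cL_f\xrightarrow{\ \Res\ }\omega_{\cX_\Sigma/O_K}\to0.
$$
By Lemma \ref{van}, the only higher cohomology of the resolving terms is $H^n(\omega)$. It lies in total degree $n-c>0$, and no differential of the spectral sequence involves it. So $H^0(\omega_{\cX_\Sigma/O_K})$ is the stated cokernel.
\end{proof}

For $c=1$ this proof needs no hypothesis on $f$. Indeed, the section $f$ of $\cL_f$ vanishes on no boundary divisor, so it cuts out the closure $\cY$ of $f=0$; and $H^0(\omega)=H^1(\omega)=0$. Thus, for every $f$,
\begin{equation}\label{anyf}
H^0(\cY,\omega_{\cY/O_K})=\Lambda(f)\Res(\dlog x/f).
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\cX'$ be the normalised graph of $\cX\dashrightarrow\cY$. Regular schemes have canonical singularities \cite[Cor.~2.11]{Kol}, so a section of $\omega_\cX$ gives one of $\omega_{\cX'}$. Its trace is a section of $\omega_\cY$. With \eqref{anyf}, this proves the inclusion.

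At the generic point of a generically reduced component of $U_w$, the local ring of the closure of $U$ is a DVR. Suppose each $\cO_{\cX,E}$, for $E$ a component of $\cX_k$, is such a ring, and include these $\rho_w$ among the rays of $\Sigma$. A section of $\omega_\cY$ regular on $X$ is then regular in codimension one on $\cX$. This gives equality.

Now let $k$ be perfect. Write $m_E$ for the multiplicity of $E$, and pick distinct integers $c_E$. By weak approximation there are $x_1,\dots,x_d\in K(X)$ such that, for every $E$, the $x_j/\pi^{c_E}$ reduce to a separating transcendence basis of $k(E)/k$. Let $\kappa_E$ be the field it generates. The valuations $\ord_E$ restrict to distinct Gauss valuations of $K(x_1,\dots,x_d)$, each with finitely many extensions to $K(X)$.

Every coset of $k(E)^{\times m_E}$ contains a generator of $k(E)/\kappa_E$. Indeed, $\kappa_E$ is infinite and $k(E)\otimes_{\kappa_E}\bar\kappa_E$ is a product of copies of $\bar\kappa_E$. So the coset is Zariski dense in the $\kappa_E$-vector space $k(E)$, and is not covered by the finitely many proper intermediate fields. We may therefore choose $y=x_{d+1}$ with $\ord_Ey=1$ and with $y^{m_E}/\pi$ generating $k(E)/\kappa_E$, for all $E$. We also require $y$ to have a pole at every other extension of those Gauss valuations.

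Let $f$ be the irreducible relation between $x_1,\dots,x_{d+1}$. Fix $E$, and include among the rays $\rho_w$ for $w=(c_E,\dots,c_E,1/m_E)$. The centre $\eta\in\cY\cap\OO_w$ of $\ord_E$ has residue field $k(E)$. By the choice of $y$, no other valuation of $K(X)$ is centred at $\eta$. So the graph of $\cX\dashrightarrow\cY$ has a single point over $\eta$, and by properness $\cO_{\cX,E}$ is finite over $\cO_{\cY,\eta}$. The latter contains the uniformiser $y$, so the two rings are equal by Nakayama's lemma. Hence $f=0$ is birational to $X$, and $U_w$ is reduced at $\eta$.
\end{proof}

\section{From models to equations}\label{sEq}

In \S\S\ref{sEq}--\ref{sLower}, $k$ is perfect.

\subsection{A criterion}
Let $\cX$ be a projective snc model of $X$. Let $D=\sum D_i\supset\cX_0$ be an snc divisor, each $D_i$ being a component of $\cX_0$ or a regular, possibly disconnected, horizontal divisor. Call a set $I$ of indices a \emph{cell} if $D_I=\bigcap_{i\in I}D_i\ne\emptyset$. A cell has at most $d+1$ elements, of which at most $d$ are horizontal. The sets $D_I^\circ=D_I\setminus\bigcup_{i\notin I}D_i$ that lie in $\cX_0$ are the \emph{strata}; they are smooth over $k$.

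Let $x_1,\dots,x_n\in K(X)^\times$ have divisors that are combinations of the $D_i$, and put
$$\rho_i=(\ord_{D_i}x_1,\dots,\ord_{D_i}x_n,\ord_{D_i}\pi).$$
The monomials orthogonal to all $\rho_i$, $i\in I$, restrict to units on $D_I^\circ$; we call these its \emph{characters}. The following lemma adapts a criterion of Luxton and Qu \cite[\S3]{LQ}.

\begin{lemma}\label{crit}
Suppose that
\begin{enumerate}
\item[(a)] for each cell $I$, the $\rho_i$ $(i\in I)$ are part of a basis of $\Z^{n+1}$;
\item[(b)] a vector has at most one expression $\sum\lambda_i\rho_i$ with $\lambda\ge0$ supported on a cell;
\item[(c)] on each stratum, the characters separate $\bar k$-points and tangent vectors.
\end{enumerate}
Then $(x_1,\dots,x_n)$ embeds $U=\cX\setminus D$ as a $v$-regular closed subscheme of $\G_m^n$. The cones $\sigma_I$ spanned by the cells form a unimodular fan $\Sigma$, and $\cX=\cX_\Sigma$.
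\end{lemma}
\begin{proof}
By (a) and (b), $\Sigma$ is a unimodular fan. Monomials that are non-negative on $\sigma_I$ are regular off $\bigcup_{i\notin I}D_i$, so we get a proper morphism $\phi:\cX\to T_\Sigma$. The $z_j$ of \eqref{chart} pull back to equations of the $D_i$, so $\phi^{-1}(\OO_{\sigma_I})=D_I^\circ$ as schemes. By (c), $D_I^\circ\to\OO_{\sigma_I}$ is a monomorphism. By properness and Nakayama's lemma, $\phi$ is a closed immersion over a neighbourhood of the special fibre. The preimage of that neighbourhood is all of $\cX$, so $\phi$ is a closed immersion.

If $\rho_w$ is outside the support of $\Sigma$, add it as a ray. The proper scheme $\cX$ remains closed, so $U_w=\emptyset$. Otherwise $\rho_w$ is in the relative interior of some $\sigma_I$. Locally $\cX\subset T_{\sigma_I}$ is cut out by $n-d$ equations. Their pullbacks to $T_{\rho_w}$ cut out $D_I^\circ\times\G_m^{|I|-1}$ on $\OO_w$, and this is smooth of dimension $d$. As in Lemma \ref{ci}, they define the closure of $U$ there. So $U_w$ is smooth.
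\end{proof}

\subsection{Colouring}\label{colour}
Take a projective snc model. Blow up the intersections of $d+1$ components, then the strict transforms of the intersections of $d$ components, and so on. The components $E$ of the new model $\cX$ fall into $d+1$ colours, according to the step that created them, and components of the same colour are disjoint. This device, and the linear algebra modulo primes that goes with it, follow Pirutka \cite{Pir} and \cite{AAIKL}.

Let $m_E$ be the multiplicities, and $n=4d-1$; if $d=2$ and $k$ is infinite, let $n=5$ instead. Take $a_E\in\Z^n$ as in Lemma \ref{vec}. Put $A_0=0$ and $A_j=\sum_Ea_{E,j}E$ for $1\le j\le n$. Choose a line bundle $\cL$ with all $\cL(-A_j)$ very ample.

\subsection{Infinite residue field}
Take sections $s_j$ of $\cL(-A_j)$, $0\le j\le n$, with general restrictions to $\cX_0$. Let $H_j$ be their zero divisors, and $x_j=s_j/s_0$, so that $\dv x_j=A_j+H_j-H_0$. By Bertini's theorem $D=\cX_0+\sum H_j$ is snc. Its vectors $\rho_i$ are those of Lemma \ref{vec}(2). Part (1) of that lemma gives (a). Part (2) gives (b), as two cells together have at most $2d+2\le n+1$ elements, at most $2d$ of them horizontal.

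For (c), fix a stratum $S$ of $\cX_0$ lying on $r\ge1$ components $E$; it has dimension $d+1-r$. Locally, trivialise $\cL$, choose equations $z_E$ of these components, and write $\pi=\epsilon\prod z_E^{m_E}$. Suppose $P\ne Q$ in $S(\bar k)$ lie in one stratum of $D$ and are not separated by its characters. By (a), there are then $\lambda,\mu_E\in\bar k^\times$ with
$$
s_j(Q)=\lambda\prod_E\mu_E^{a_{E,j}}\cdot s_j(P)\quad(0\le j\le n),\qquad
\epsilon(Q)=\prod_E\mu_E^{m_E}\cdot\epsilon(P),
$$
where $a_{E,0}=0$. The last equation leaves $r$ parameters for $(\lambda,\mu)$. By very ampleness, this is a condition of codimension at least $n+1-r$ on $(s_0,\dots,s_n)$. As $n\ge2d+1$, that exceeds $\dim(S\times S)$.

Similarly, suppose $\xi\ne0$ is tangent at $P\in S(\bar k)$ to a stratum of $D$, and kills its characters. Then $\xi(s_j)=(\lambda+\sum_E\mu_Ea_{E,j})s_j(P)$ for all $j$ and some $\lambda,\mu_E\in\bar k$. This has codimension at least $n-r$, which exceeds the dimension $2\dim S-1$ of the space of tangent directions. So (c) holds for general sections, and Lemma \ref{crit} applies.

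\subsection{Finite residue field}\label{finite}
We use Poonen's Bertini theorem \cite[Thm.~1.3]{Poo} in the following form. Let $D\supset\cX_0$ be snc, $\mathcal M$ very ample, and $S$ a finite set of closed points. For all large $N$, some section of $\mathcal M^N$ has prescribed first-order jets along $\cX_0$ at $S$, and zero divisor transversal to all strata away from $S$. Each divisor chosen below is transversal to the strata, and is then added to $D$.

\emph{Step 1: the fan.} Replacing $\cL$ by a power, choose a section $s_0$ of $\cL$. For $1\le j\le4d-1$ choose in turn a section $s_j$ of $\cL(-A_j)^{N_j}$, where the $N_j$ are distinct large primes. Put $x_j=s_j/s_0^{N_j}$. The $\rho_i$ are the vectors of Lemma \ref{vec}(2) with $j$th coordinates multiplied by $N_j$, except that the $(e_j,0)$ are unchanged. This does not affect (b), or independence modulo primes other than the $N_j$. Modulo $N_j$, the vectors of a cell are independent provided the original vectors together with $(e_j,0)$ form an independent set. For large $N_j$ this follows from Lemma \ref{vec}(2). So (a) and (b) hold.

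Adjoining a further coordinate $g=s/s_0^N$, with $s$ a section of $\cL^N$, preserves (a) and (b), since the vector of the new divisor is a new basis vector. By (a), on each old stratum $g$ times a suitable old monomial restricts to a regular function $\bar g$. We can prescribe its jets at finitely many points.

\emph{Step 2: all but finitely many points.} Call a pair of points, or a tangent direction, \emph{bad} if it violates (c). The bad loci have dimension at most $2d$. After adjoining $g$, a pair stays bad only if $\bar g(P)=\bar g(Q)$, and a direction only if it kills $d\bar g$; nothing new becomes bad.

Pick a geometric point on each positive-dimensional component of the bad loci. We can arrange that each chosen pair involves a closed point of degree $>1$ not involved in the earlier pairs. We can also arrange that the chosen directions lie over distinct closed points, since the bad directions at a point form a linear space. So there are unit jets for $\bar g$ that distinguish all of them, and the dimension drops. After $2d$ new coordinates, everything bad lies over a finite set $S$ of closed points.

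\emph{Step 3: isolating $S$.} Adjoin $d$ coordinates, each vanishing at those points of $S$ that do not yet lie on $d+1$ of the $D_i$, and at no other point of $S$. Adjoin one more, with $\bar g(P)$ a non-zero generator of $k(P)/k$ for all $P\in S$. Now (c) fails only on zero-dimensional strata, and there the characters generate every residue field.

\emph{Step 4: separating $S$.} Blow up all points $P$ of the zero-dimensional strata, with exceptional divisors $E_P\cong\PP^d_{k(P)}$. The vector of $E_P$ is the sum of those of the $D_i\ni P$, so (a) persists. Condition (c) now holds everywhere: on a stratum in $E_P$, the characters include a generator of $k(P)$ and the ratios of the non-vanishing homogeneous coordinates. As for (b), a vector still determines the coefficients of the old divisors, and the coefficient $\lambda$ of the exceptional divisor. But if $\lambda>0$, it determines only the old stratum containing $P$.

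Choose distinct integers $c_P>0$, and $e$ with $\mathcal M=\cL^e(-\sum c_PE_P)$ very ample. Adjoin $d+1$ coordinates $s'_j/s_0^{eN'_j}$, where $s'_j$ is a section of $\mathcal M^{N'_j}$ with divisor $H'_j$. Conditions (a) and (c) persist. A vector now also determines $N'_jc_P\lambda+\lambda_j$, where $\lambda_j$ is the coefficient of $H'_j$. If it had two expressions, through $E_P$ and $E_Q$ with $\lambda>0$ and $c_P>c_Q$, the second would involve all $d+1$ divisors $H'_j$. No cell contains them all, so (b) holds.

We have used $(4d-1)+2d+(d+1)+(d+1)=8d+1$ coordinates, and Lemma \ref{crit} applies.

\section{Curves in three variables}\label{sCurves}

It remains to reach $n=3$ for a curve $C$ when $k=\F_q$. Take a projective snc model \cite[Prop.~10.1.8]{Liu} and blow up every node of the reduced special fibre once; call the result $\cX$. Two components now meet in at most one closed point, and Lemma \ref{graph} applies to the dual graph. It gives vectors $\rho_E=(a_E,b_E,c_E,m_E)$ and an infinite set $\mathcal N\subset\Z$.

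\begin{lemma}\label{fun}
Let $D\supset\cX_0$ be snc, $A$ a divisor supported on $D$, and $S$ a finite set of closed points containing the singular points of $D$. At each $P\in S$ prescribe a generator of $\cO(-A)\otimes\cO_{\cX_0,P}/\mathfrak m_P^2$. Then some $g\in K(C)^\times$ has these jets and has divisor $A+H^+-H^-$. Here $H^\pm$ are disjoint regular horizontal divisors that miss $S$, are transversal to $\cX_0$, and meet all its components.
\end{lemma}
\begin{proof}
Let $\cL$ be ample and $N$ large. We take $g=s/s'$ for sections $s$ of $\cL^N(-A)$ and $s'$ of $\cL^N$, with suitable unit jets on $S$. Sections lift from $\cX_0$ by Serre vanishing, and $S$ contains the nodes, so we may work on one component $E$. There we need $s$ and $s'$ to have no double zero and no common zero.

Both bundles have degree $M+O(1)$ on $E$, where $M=N\deg\cL|_E$. Enlarge $S$ so that $\sum_{P\in E\setminus S}3q^{-2\deg P}<\frac12$. By Riemann--Roch, each of the three events has probability $q^{-2\deg P}$ at $P\notin S$, as long as $2\deg P$ (for a double zero) or $\deg P$ (for a common zero) is below $M-O(1)$. Beyond that range, a double zero can occur at $O(q^{M/2})$ points, with probability $O(q^{-M})$ each. A common zero can occur at $O(q^M)$ points, with probability $O(q^{-2M})$ each. The total is less than 1 for large $N$.
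\end{proof}

We choose $x,y,z$ in turn by this lemma, enlarging $D$ as we go, so that
\begin{align*}
\dv x&=\textstyle\sum a_EE+H_x^+-H_x^-,\\
\dv y&=\textstyle\sum b_EE+\sum H_P+H_y^+-H_y^-,\\
\dv z&=\textstyle\sum c_EE+\sum c_PH_P+H_z^+-H_z^-.
\end{align*}
The $H_P$ are auxiliary divisors defined below, and the $c_P\in\mathcal N$ are distinct. Conditions (a) and (b) of Lemma \ref{crit} hold by Lemma \ref{graph}. We prescribe jets to obtain (c).

\subsection{Nodes}
At $P=E\cap E'$, the rank 2 lattice $\rho_E^\perp\cap\rho_{E'}^\perp$ contains a primitive vector $(\alpha,\beta,\gamma,0)$. Prescribe the leading coefficients of $x,y,z$ at $P$ so that the character $x^\alpha y^\beta z^\gamma$ generates $k(P)/k$. This gives (c) at the nodes.

\subsection{The function $x$}
As $b_E$ is prime to $m_E$, some monomial $\tau^*$ in $y,\pi$ has order 1 along $E$. On $E\cap H_x^\pm$ we will have the characters $Y^*=y^{m_E}/\pi^{b_E}$ and $Z^*=z/(\tau^*)^{c_E}$. At a point $P$ of degree $e$, we can later give $Y^*$ any value in a coset of the $m_E$th powers, and make $Z^*$ any non-zero generator of $k(P)$. For large $e$ this offers at least $q^{2e}/4m_E$ pairs of values, whereas $|E(\F_{q^e})|=O(q^e)$.

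Choose $x$ so that $H_x^\pm$ contains only points of large degree in this sense. We can then prescribe $y$ and $z$ at these points, one point at a time, so that $(Y^*,Z^*)$ is injective on the geometric points of $E\cap H_x^\pm$.

\subsection{Small points}
Let $E^\flat$ be $E$ without the nodes and $H_x^\pm$. Choose a monomial $\tau$ in $x,\pi$ of order 1 along $E$. The characters of the open stratum of $E$ are generated by
$$X=x^{m_E}/\pi^{a_E},\qquad Y=y/\tau^{b_E},\qquad Z=z/\tau^{c_E}.$$
The function $X$ is a unit on $E^\flat$, and defines a finite map $E\to\PP^1_k$, say of degree $B$. Call a closed point $P\in E^\flat$ \emph{small} if the residue field of $X(P)$ has at most $B$ elements. There are finitely many small points, and the others have the following property.
\begin{itemize}
\item[$(*)$] Given finitely many non-small points $P$, there are $\theta_P\in k(P)^\times$ such that $(X,\theta)$ is injective on their geometric points.
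\end{itemize}
Indeed, for the points above one point of $\PP^1$ with residue field $\kappa$, choose generators of $k(P)/\kappa$. Translate each in turn by an element of $\kappa$, avoiding 0 and the conjugates of the earlier ones. At most $B<|\kappa|$ translations are excluded.

For each small point $P$, on any component, use Poonen's theorem to add to $D$ a horizontal divisor $H_P$ through $P$ and through no other small point, keeping $D$ snc.

\subsection{The function $y$}
Over $\bar k$, each component of $E\times_{\PP^1}E$ is a curve mapping onto $\PP^1$. Those not in the diagonal meet it above finitely many points. Choose a point of $\G_m$ of large degree, outside these and the images of the singular points of $D$. Prescribe $Y$ on its fibre as in $(*)$, for every $E$, and choose $y$.

Then $Y(P)=Y(Q)$ does not hold identically on any component off the diagonal. So $(X,Y):E^\flat\to\G_m\times\PP^1$ identifies only finitely many pairs of distinct geometric points. It is also ramified at only finitely many points, since $Y$ has a simple zero on $H_y^+$.

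\subsection{The function $z$}
Let $S_E\subset E^\flat$ be the finite set of all these exceptional points, together with the points on the divisors $H_P$. At $Q\in S_E$ put $Z_Q=Z/Y^{c_P}$ if $Q\in H_P$, and $Z_Q=Z$ otherwise. Both $X$ and $Z_Q$ will be characters of the stratum through $Q$. Choose $z$ so that $Z_Q$ is a unit with non-zero differential at $Q$. Give it the values from $(*)$ at the non-small $Q$, and a value generating $k(Q)$ at the small $Q$.

On $E\cap H_P$, the characters separate the non-small points by $(*)$. There is at most one small point; $X$ separates it from the others, and $Z_Q$ separates its conjugates. On $E^\flat\setminus\bigcup H_P$ there are no small points, so $(X,Y,Z)$ is an unramified map to $\G_m\times\PP^1\times\PP^1$, injective on geometric points. This gives (c) on $E\cap H_y^\pm$, on $E\cap H_z^\pm$ and on the open stratum. Lemma \ref{crit} completes the existence part of Theorem \ref{C}.

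\section{Lower bounds}\label{sLower}

\begin{proposition}
Over every $K$, some curve of genus 4 has no dense open set that is $v$-regular in $\G_m^2$.
\end{proposition}
\begin{proof}
Take a smooth curve $x(x-1)y(y-1)=\pi g(x,y)$ in $\PP^1\times\PP^1$, with $g\in O_K[x,y]$ of bidegree $(3,3)$. Its reduction is stable, with dual graph $K_{3,3}$. So the geometric dual graph of any snc model contains a subdivision of $K_{3,3}$.

For a $v$-regular plane curve of positive genus, the model of \cite[Thm.~1.1]{Dok} has one geometrically connected component for each face of a subdivided polygon. The other components form chains attached along its edges. That dual graph is planar.
\end{proof}

\begin{proposition}
If $\operatorname{char}k=p>0$, then for every $d$ there is a $d$-dimensional $X$ as in Theorem \ref{C} with no dense open set that is $v$-regular in $\G_m^n$ for $n\le2d$.
\end{proposition}
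\begin{proof}
Let $C_1$ be a curve of genus 2 with a rational point and good reduction $B$. Take $x:C_1\to\PP^1$ of degree prime to $p$. After a M\"obius transformation, $x$ is integral along $B$, and has no branch point in common with the separable map $s\mapsto(s^p+\pi)/\pi s$. The fibre product
$$C_0:\ s^p-\pi xs+\pi=0$$
is then smooth and geometrically connected. The variety $X=C_0\times C_1^{d-1}$ has a projective snc model, namely a product. The displayed equation is Eisenstein along $B$. So $K(X)$ has a divisorial valuation with uniformiser $s$ and residue field $k(B^d)$, for which $\pi/s^p\equiv-1$.

Suppose $U\subset X$ is $v$-regular in $\G_m^n$. As $\cX_\Sigma$ is regular and $B^d$ is not ruled, Abhyankar's theorem \cite{Abh} shows that this valuation belongs to a component $E$ of some $\bar U_w$. It has $\delta_w=p$. By \S\ref{reg}, the forms $\dlog\chi$, for $\chi$ in the rank $n$ lattice $\rho_w^\perp$, generate the bundle $\mathcal E$ of 1-forms on $E$ with logarithmic poles along the boundary.

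Let $z$ be a monomial of order 1 along $E$. The character $\chi=\pi/z^p$ is non-zero in $\rho_w^\perp\otimes\F_p$. It restricts to $-(s/z)^p$, so $\dlog\chi=0$. Hence $\mathcal E$ is generated by $n-1$ sections, and $\cO(1)$ on $\PP(\mathcal E)$ has Iitaka dimension at most $n-2$.

On the other hand, $H^0(\mathcal E)$ contains the $2d$ regular 1-forms of $B^d$. They map $\PP(\mathcal E)$ dominantly to $\PP^{2d-1}$, because the tangent bundle of $B$ dominates $H^0(B,\Omega^1)^\vee$. So $2d-1\le n-2$.
\end{proof}

\section{Examples}

\begin{example}
The surface $x^2+y^3+z^7=\pi$ is $\Delta_v$-regular for every $k$, since any two of the exponents $2,3,7,1$ are coprime. Its model has a component of multiplicity 42, from $w=(\frac12,\frac13,\frac17)$. The only interior point is $(1,1,1)$, where $v_f=\frac1{42}$. So $\Res(dx\wedge dy\wedge dz/f)$ generates the integral 2-forms, also in residue characteristics 2, 3 and 7.
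\end{example}

\begin{example}
Let $\operatorname{char}k\ne2$. The equation $y^2=(x^2-\pi)^3+\pi^4$ is not $\Delta_v$-regular, but the system
$$z=x^2-\pi,\qquad y^2=z^3+\pi^4$$
is. It has an adapted fan whose vertical rays form the chain
$$(0,0,0,1),\quad(1,3,2,2),\quad(3,12,8,6),\quad(1,4,3,2).$$
The corresponding $\bar U_w$ consist of $2,1,1,2$ copies of $\PP^1$. So a component of multiplicity 6 meets three of multiplicity 2, one of which meets two of multiplicity 1. This includes the wild case $\operatorname{char}k=3$.
\end{example}

\appendix
\section{Elementary facts about lattice vectors}

\begin{lemma}\label{vec}
Let $n=4d-1$, or $(d,n)=(2,5)$. Put $u_j=e_j\in\Z^n$ and $u_0=-\sum e_j$. Take finitely many indices $E$, in $d+1$ colours, and integers $m_E\ge1$. Then there are $a_E\in\Z^n$ such that
\begin{enumerate}
\item any $d+1$ or fewer of the $u_j,a_E$, with the $E$ of distinct colours, are independent modulo every prime;
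\item any $n+1$ or fewer of the $(u_j,0),(a_E,m_E)$ are independent over $\Q$, except for the set of all the $(u_j,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First solve (1) modulo one prime $\ell$, by the Gilbert--Varshamov argument. Choose one vector for each colour in turn, avoiding the span of any $d$ of the $u_j$ and the earlier choices. This is possible if
$$\sum_{i\le d}\binom{n+d+1}{i}(\ell-1)^i<\ell^n.$$
Let $n=4d-1$. Then $\sum_{i\le d}\binom{5d}{i}<2^{4d-1}$: the sum is 6 for $d=1$, is 56 for $d=2$, and is at most $(5^5/4^4)^d$, which suffices for $d\ge3$. Also $(\ell-1)^d\le(\ell/2)^{2d}\le(\ell/2)^{4d-1}$, so the inequality holds. For $(d,n)=(2,5)$ it holds when $\ell\ge3$. When $\ell=2$, take three distinct vectors of weight 3; all vectors then have odd weight, so no three sum to zero.

Condition (1) says that $(a_E)$ avoids, modulo every prime, a closed subscheme of affine space whose generic fibre has codimension $n-d\ge2$. It is solvable modulo each prime, so by Ekedahl's sieve \cite{Eke} the integer solutions have positive density. They are therefore Zariski dense, and (2) is a non-empty open condition.
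\end{proof}

\begin{lemma}\label{graph}
Take a finite simple graph with vertices $E$ of weights $m_E\ge1$. Suppose each edge joins an `old' vertex to a `new' one, and each new vertex has two neighbours. Then there are $\rho_E=(a_E,b_E,c_E,m_E)\in\Z^4$, with $a_E,b_E$ prime to $m_E$, and an infinite set $\mathcal N\subset\Z\setminus\{0\}$, with the following properties. Put $w_E=(a_E,b_E,c_E)/m_E$, and let $u$ range over $\pm e_1,\pm e_2,\pm e_3$ and the $(0,1,c)$, $c\in\mathcal N$.
\begin{enumerate}
\item Each pair $\rho_E,\rho_{E'}$ given by an edge, and each pair $\rho_E,(u,0)$, is part of a basis of $\Z^4$.
\item The $w_E$ are distinct. The segments $[w_E,w_{E'}]$ given by edges, and the half-lines $w_E+\R_{\ge0}u$, meet only at common endpoints.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $a_E,b_E$ prime to $2m_E$ so that the points $(a_E,b_E)/m_E$ have distinct first coordinates, have distinct second coordinates, and include no collinear triple. Each $u$ is primitive with a zero among its first two entries, so $\rho_E$ and $(u,0)$ are independent modulo every prime.

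Choose the $c_E$ one at a time, old vertices first. Take $c_E$ even for old $E$ and odd for new $E$; this gives independence modulo 2 along edges. For new $E$, only the odd primes dividing $a_Em_{E'}-a_{E'}m_E\ne0$, for a neighbour $E'$, remain. Modulo each of them, the two neighbours exclude at most two values of $c_E$. So (1) holds if each $c_E$ lies in a suitable arithmetic progression.

For (2), first omit the directions $(0,1,c)$, and project to the first two coordinates. Apart from common endpoints, two pieces can meet only above a crossing in the interior of both projections, and such pieces share no vertex. Equality of the heights there is a linear equation with a non-zero coefficient at each $c_E$ involved. So each $c_E$ has to avoid only finitely many values.

Finally, build $\mathcal N$ one element at a time. The half-line from $w_E$ in direction $(0,1,c)$ lies in a plane that contains no other vertex. Each earlier piece not issuing from $w_E$ meets this plane at most once, and each piece issuing from $w_E$ excludes one direction. So only finitely many $c$ are excluded at each stage.
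\end{proof}

\end{document}
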